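\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{para}[thm]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}_\alpha}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ori}{or}

\title[Homoclinic bifurcation by a single handle slide]{Homoclinic bifurcation in Morse-Novikov theory\\ by a single handle slide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laudenbach and Moraga Ferr\'andiz described what happens when the gradient of a closed one-form acquires a homoclinic orbit in a homotopy class $g$. The Morse-Novikov incidences are multiplied by $1+g$ or by $1+g+g^2+\cdots$, according to the sign of a character function, and homoclinic orbits of class $g^2$ branch off where this function vanishes. We give a short, self-contained proof of these results. In the universal cover, the first lift of the orbit is given a parameter of its own. A sum of squares then reduces the bifurcation to one ordinary handle slide. The doubling follows from the implicit function theorem in polar coordinates, which shows moreover that the doubled stratum is $C^\infty$ up to its boundary.
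\end{abstract}

\maketitle

\section{Introduction}

\begin{para}{\sc Setting.}
Let $M$ be a closed $n$-manifold and $\alpha$ a closed one-form with non-degenerate zeroes. About each zero $p$, of index $i=i(p)$, fix coordinates $(x,y)\in\R^i\times\R^{n-i}$ in which $\alpha=dQ$ with $Q=\frac12(|y|^2-|x|^2)$. The \emph{Morse model} of $p$ is the set $\{|Q|\le\delta,\ |x||y|\le\delta\}$; the models are disjoint and $\delta$ is as small as one likes. Let $\F$ be the space of \emph{adapted gradients}: the smooth vector fields $X$ which equal $x\p_x-y\p_y$ on the models and satisfy $\alpha(X)<0$ elsewhere. The coordinates $x$ orient the unstable manifold $W^u(p)$ and co-orient the stable manifold $W^s(p)$.

Let $f$ be a primitive of $\alpha$ on the universal cover $\widetilde M$. A \emph{trajectory} of \emph{length} $L$ is a continuous path $c:[0,L]\to\widetilde M$ with $f(c(\tau))=f(c(0))-\tau$ which follows the orbits of $X$ away from the zeroes. We use the same word for its projection to $M$. It is \emph{broken} if it meets a zero at an interior time. Thus an unbroken trajectory between two zeroes is a connecting orbit.
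\end{para}

\begin{para}{\sc A compactness fact.}\label{fact}
The following standard fact (compare \cite{latour,hutchings}) is proved in Appendix~\ref{app}. We refer to it simply as \emph{compactness}.
\begin{quote}\it
Let $X_m\in\F$ converge uniformly to $X\in\F$, and let $c_m$ be a trajectory of $X_m$. If the lengths are bounded and the origins stay in a compact set, a subsequence converges uniformly to a trajectory $c$ of $X$.
\end{quote}
The zeroes form a closed discrete set, so those on $c_m$ lie on $c$ for large $m$ in the subsequence. In particular, between two given levels of $f$, a limit of broken trajectories is broken.
\end{para}

\begin{para}{\sc Incidence coefficients.}
Let $i(q)=i(p)-1$ and let $\gamma$ be a homotopy class of paths from $p$ to $q$; its length is $-\int_\gamma\alpha$. If $\gamma$ contains no broken trajectory, the intersection number $n_\gamma(X)$ of $W^u(p)$ and $W^s(q)$ in this class is defined (Subsection~\ref{degree}). In the transverse case it is the usual signed count of orbits, an orbit being positive when $X\wedge\text{co-or}\,W^s(q)=\ori W^u(p)$. The \emph{truncated incidence} is
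\[
n(p,q)_L=\sum n_\gamma(X)\,\gamma ,
\]
summed over the classes of length less than $L$. Classes are multiplied by concatenation. An equality \emph{mod $L$} ignores the classes of length at least $L$.
\end{para}

\begin{para}{\sc The homoclinic stratum.}
A homoclinic orbit $\ell$ at $p$ is \emph{simple} if $TW^u(p)+TW^s(p)$ has codimension one along it. For $g\in\pi_1(M,p)$, let $\cS_g$ be the set of those $X\in\F$ whose only trajectory in the class $g$ is a simple homoclinic orbit $\ell$. We write $\ell^k$ for the trajectory which runs $k$ times along $\ell$.

The linearized holonomy of $\ell$ determines two numbers $a$ and $b$ (Definition~\ref{character}). Their sum $\chi=a+b$ is the \emph{character} of Laudenbach and Moraga Ferr\'andiz \cite{lm}. The subsets of $\cS_g$ where $\chi>0$, $\chi<0$, $\chi=0$ and $a=b=0$ are denoted by $\cS_g^+$, $\cS_g^-$, $\cS_g^0$ and $\cS_g^{0,0}$. The three theorems below are theirs \cite[Theorems 1.5, 1.7, 1.10 and 4.2]{lm}; our purpose is a simpler proof.
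\end{para}

\begin{thm}\label{thmA}${}$
\begin{enumerate}
\item $\cS_g$ is a canonically co-oriented $C^\infty$ hypersurface of $\F$.
\item $\cS_g^0$ is a $C^\infty$ hypersurface of $\cS_g$, co-oriented by $d\chi$, and $\cS_g^{0,0}$ is a $C^\infty$ submanifold of codimension two in $\cS_g$. If $n>2$, then $\cS^0_g$ meets every connected component of $\cS_g$.
\end{enumerate}
\end{thm}

\begin{para}{\sc Crossing the stratum.}
A gradient in $\cS_g$ is \emph{almost Kupka-Smale up to $L$} if the stable and unstable manifolds are transverse along every connecting orbit of length less than $L$, except $\ell$. The set $\cS_{g,\infty}$ of \cite{lm} consists of the gradients with this property for all $L$.
\end{para}

\begin{thm}\label{thmB}
Let $(X_s)$ be a smooth path crossing $\cS_g$ transversely and positively at $X_0\notin\cS_g^0$, where $X_0$ is almost Kupka-Smale up to $L$. Let $i(q)=i(p)-1$ and $i(q')=i(p)+1$. For small $s\ne0$, the incidences $n(p,q)_L$ and $n(q',p)_L$ of $X_s$ are defined and depend only on the sign of $s$. Writing this sign as a superscript, we have mod $L$:
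\begin{enumerate}
\item $n(p,q)^+_L=(1+g)\cdot n(p,q)^-_L$ if $X_0\in\cS_g^-$;
\item $n(p,q)^+_L=(1+g+g^2+\cdots)\cdot n(p,q)^-_L$ if $X_0\in\cS_g^+$;
\item $n(q',p)^+_L=n(q',p)^-_L\cdot(1-g+g^2-\cdots)$ if $X_0\in\cS_g^-$;
\item $n(q',p)^+_L=n(q',p)^-_L\cdot(1-g)$ if $X_0\in\cS_g^+$.
\end{enumerate}
\end{thm}

Formulas (1) and (2) amount to the single relation
\begin{equation}\label{main}
n(p,q)_L^+-n(p,q)_L^-=g\cdot n(p,q)_L^{\,\sgn\chi}\pmod L .
\end{equation}
This has the shape of the formula for one handle slide, and we prove it as such. In $\widetilde M$, all the lifts of $\ell$ appear at the same instant. We let the first lift appear before the others if $\chi<0$, and after them if $\chi>0$. Identity \eqref{squares} shows that, with this choice, its origin slides over no other lift of $p$ than the next one.

\begin{para}{\sc Doubling.}
The last theorem says that $\cS_g^0\smallsetminus\cS_g^{0,0}$ is a boundary of $\cS_{g^2}^+$. In \cite{lm} this boundary is shown to be $C^1$; here it is $C^\infty$.
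\end{para}

\begin{thm}\label{thmC}
Let $X_0\in\cS_g^0\smallsetminus\cS_g^{0,0}$. On a neighborhood of $X_0$ there is a $C^\infty$ submersion $(\rho,t)$ to $\R^2$ with the following properties.
\begin{enumerate}
\item $\cS_g=\{\rho=0\}$, co-oriented by $a\,d\rho$. On $\cS_g$, the function $t$ is a positive multiple of~$\chi$.
\item A gradient has a homoclinic orbit close to $\ell^2$ if and only if it belongs to $\mathcal H=\{t=0,\ \rho>0\}$. This orbit is unique and simple, its character is positive, and it co-orients $\mathcal H$ by $a\,dt$.
\item For each $k\ge3$, gradients close to $X_0$ have no homoclinic orbit close to $\ell^k$.
\item Suppose that $\ell^k$ is the only trajectory of $X_0$ in the class $g^k$. If $k=2$, then $\cS_{g^2}=\cS_{g^2}^+=\mathcal H$ near $X_0$. If $k\ge3$, then $\cS_{g^k}$ avoids a neighborhood of $X_0$.
\end{enumerate}
\end{thm}

The hypothesis of (4) spells out, in the class $g^k$, the convention of \cite{lm} that there is no homoclinic loop besides $\ell$. It holds on $\cS_{g,\infty}$. We state it because our definition of $\cS_g$ constrains only the class $g$; see Remark~\ref{proviso} for what happens without it.

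\begin{remarks}${}$

\noindent 1) The proof in \cite{lm} normalizes the path by $C^1$ conjugations, follows the $C^1$ accumulation of the successive sheets of $W^u(p)$ on two hemispheres, and compares the counts case by case. The doubling is first obtained for specially built families, and the sign of the new character is then deduced from Theorem~\ref{thmB}. None of these steps is needed here, and we use no result of \cite{lm}. We do borrow its polar coordinates, and its recursion on velocities is the counterpart of our equation \eqref{passage}.

\smallskip
\noindent 2) Hutchings \cite{hutchings} anticipated factors of the form $(1\pm g)^{\pm1}$. The idea of a non-equivariant perturbation in a covering is his: he used it, as did Lee \cite{lee}, to prove invariance of torsion without computing these factors. In an informal note \cite{blog}, which we cite from memory, he also studied the problem for simple leading eigenvalues by obstruction bundle gluing (see \cite{dy} for this method). What we have not seen elsewhere is identity \eqref{squares} and the resulting reduction to one slide. The slide itself is classical \cite[\S7]{milnor}; we reprove it in the form we need.

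\smallskip
\noindent 3) The gap function of Lemma~\ref{gap} is a finite-dimensional version of Lin's \cite{lin}. Homoclinic doubling at resonant \emph{simple} leading eigenvalues is due to Chow, Deng and Fiedler \cite{cdf}.
\end{remarks}

\section{Holonomy, character and gap function}

\subsection{\sc Polar coordinates.}
In the model of $p$, the functions $\phi=x/|x|$, $r=|x||y|$ and $\psi=y/|y|$ are constant along the orbits. The \emph{top} $\{Q=\delta\}$ has smooth coordinates $(\xi,\psi)$ and the \emph{bottom} $\{Q=-\delta\}$ has smooth coordinates $(\phi,\zeta)$, where
\[
\xi=|y|\,x=r\phi\in\R^i,\qquad \zeta=|x|\,y=r\psi\in\R^{n-i}.
\]
The local stable and unstable manifolds cut them along the spheres $\Sigma^+=\{\xi=0\}$ and $\Sigma^-=\{\zeta=0\}$, which we orient as boundaries of balls. An orbit entering the model at $(r\phi,\psi)$, with $r>0$, leaves it at $(\phi,r\psi)$.

\subsection{\sc The character.}
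Let $\ell$ be a simple homoclinic orbit of $X_0$, which starts through $(\phi_*,0)\in\Sigma^-$ and ends through $(0,\psi_*)\in\Sigma^+$. For $X$ close to $X_0$, following the orbits along $\ell$ defines the \emph{holonomy} $H_X$, a diffeomorphism between neighborhoods of these points in the bottom and in the top. The piece of orbit from a point to its image is called a \emph{passage}. Let $h_X(\phi,\zeta)\in\R^i$ be the $\xi$-component of $H_X$.

That $\ell$ is simple means that $A=\p_\phi h_{X_0}(\phi_*,0):\phi_*^\perp\to\R^i$ is injective. Let $\nu$ be the unit normal to its image such that
\begin{equation}\label{nu}
\nu\wedge A(\ori\Sigma^-)=\ori\R^i .
\end{equation}
For $i=1$ this means $\nu=\phi_*$. The vector $\nu$ does not depend on the orientation of $\R^i$. Define $w\in\R^{n-i}$ by $\la\nu,dh_{X_0}\ra=\la w,d\zeta\ra$ at $(\phi_*,0)$. It is non-zero since $h_{X_0}$ is a submersion.

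\begin{defn}\label{character}
We set $a=\la\nu,\phi_*\ra$, $b=\la w,\psi_*\ra$ and $\chi=a+b$.
\end{defn}

Since $\phi,r,\psi$ are constant along orbits, none of this depends on $\delta$. In the notation of \cite{lm}, $\nu$ is the pole $\nu_\phi$ and $\la\nu,dh_{X_0}\ra$ is the form $dv$, so that $w=\eta\,\nu_\psi$. Hence $a=\omega_\phi$ and $b=\eta\,\omega_\psi$, and $\chi$ is the function defined there.

\subsection{\sc The gap function.}
In our uses of the implicit function theorem the unknowns are finite-dimensional and $X$ is a parameter.

\begin{lemma}\label{gap}
There are smooth maps $\Phi,\Psi,G$ of $(X,\zeta,\xi)$, defined near $P=(X_0,0,0)$ and equal to $\phi_*,\psi_*,0$ at $P$, with $G$ real-valued, such that near these values
\[
H_X(\phi,\zeta)=(\xi,\psi)\iff \phi=\Phi(X,\zeta,\xi),\quad \psi=\Psi(X,\zeta,\xi),\quad G(X,\zeta,\xi)=0 .
\]
Set $\mu(X)=G(X,0,0)$. At $P$ we have
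\begin{equation}\label{dG}
dG=d\mu+\la w,d\zeta\ra-\la\nu,d\xi\ra,\qquad d\mu=\la\nu,\p_Xh\ra .
\end{equation}
Moreover, if $E(X,\zeta,\xi)$ is any smooth function with $E(X,\zeta,h_X(\phi,\zeta))\equiv0$, then $dE$ is a multiple of $dG$ at $P$.
\end{lemma}

\begin{proof}
Since $\R^i=\operatorname{im}A\oplus\R\nu$, the equation $h_X(\Phi,\zeta)=\xi+G\nu$ has a unique local solution $(\Phi,G)$. Let $\Psi$ be the $\psi$-component of $H_X(\Phi,\zeta)$. Differentiating the equation and pairing with $\nu$ gives \eqref{dG}. Finally, $E$ vanishes on the regular hypersurface $\{G=0\}$.
\end{proof}

An unbroken trajectory from $p$ to $p$ which is close to $\ell^k$ makes $k$ passages. Between them it crosses the model with coordinates $(\phi_j,r_j,\psi_j)$ close to $(\phi_*,0,\psi_*)$, where $r_j>0$ for $0<j<k$. Set $r_0=r_k=0$, $\psi_0=\psi_*$ and $\phi_k=\phi_*$. If the $j$-th passage follows $X$, then $G(X,r_{j-1}\psi_{j-1},r_j\phi_j)=0$. By \eqref{dG} and the mean value theorem,
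\begin{equation}\label{passage}
\mu(X)=a\,r_j-b\,r_{j-1}+o(r_{j-1}+r_j)
\end{equation}
as $X$ tends to $X_0$ and the trajectory tends to $\ell^k$.

\subsection{\sc Proof of Theorem \ref{thmA}.}
Let $X_0\in\cS_g$, and let $V$ be a vector field on the top supported near $(0,\psi_*)$. Take a thin flow box just above the top, in which $X_0=\p_z$, and a bump function $\beta(z)$ of integral one. When $\lambda V$ is uniformly small, $X_\lambda=X_0+\lambda\beta(z)V$ belongs to $\F$, and its holonomy is $\exp(\lambda V)\circ H_{X_0}$. In the same way, $H_{X_0}$ can be precomposed with the flow of a field $V'$ on the bottom.

\smallskip
(1) By compactness, for $X$ near $X_0$ every trajectory in the class $g$ is close to $\ell$, hence unbroken. By Lemma~\ref{gap} there is one if and only if $\mu(X)=0$, and it is then unique. It is simple, and its data $\phi_*,\psi_*,\nu,w$ depend smoothly on $X$. Taking $V=\nu\cdot\p_\xi$ near $(0,\psi_*)$ shows that $d\mu\neq0$. So $\cS_g$ is a smooth hypersurface, co-oriented by $\la\nu,\p_Xh\ra$. This is the co-orientation of \cite{lm}.

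\smallskip
(2) Given square matrices $B$ and $B'$, take $V=(B\xi)\cdot\p_\xi$ and $V'=(B'\zeta)\cdot\p_\zeta$, cut off outside small neighborhoods of $(0,\psi_*)$ and $(\phi_*,0)$. Their flows fix $\Sigma^+$ and $\Sigma^-$ pointwise. Hence $\ell$ remains a simple homoclinic orbit, and it is the only one in the class $g$ in a neighborhood of $\ell$ independent of the cut-offs. Shrinking the supports makes $V$ and $V'$ uniformly small. By compactness, we then have $X_\lambda\in\cS_g$ for all $|\lambda|\le1$. By Definition~\ref{character},
\[
(a,b)(X_\lambda)=\kappa_\lambda\bigl(\la\nu,e^{-\lambda B}\phi_*\ra,\ \la w,e^{\lambda B'}\psi_*\ra\bigr)
\]
with a normalizing factor $\kappa_\lambda>0$. The derivatives of the two scalar products at $\lambda=0$ can be prescribed independently. So $\chi$ is a submersion along $\cS_g^0$, and $(a,b)$ is a submersion along $\cS_g^{0,0}$.

If $n>2$, one of $\R^i$ and $\R^{n-i}$ has dimension at least two. There, any non-zero vector is carried to any other by an exponential, namely a rotation times a positive scalar. The corresponding scalar product can therefore take any value at $\lambda=1$, and we can arrange $\chi(X_1)=0$. \qed

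\section{Change in the incidence coefficients}

We work under the assumptions of Theorem~\ref{thmB} and reparametrize the path so that $\mu(X_s)=s$. Lift $\ell,\ell^2,\dots$ from a point $p_0\in\widetilde M$ over $p$. Call their end points $p_1,p_2,\dots$, and let $\Sigma^-_j$ be the copy of $\Sigma^-$ at $p_j$. Fix a class $\gamma$ from $p$ to $q$ of length less than $L$, and let $\tilde q$ be the end point of its lift from $p_0$. The paths from $p_1$ to $\tilde q$ represent $g^{-1}\gamma$.

\subsection{\sc Incidences as degrees.}\label{degree}
Let $e$ be a continuous map to $\R^{i-1}$, defined on an open subset of an oriented $(i-1)$-manifold. If its zero set is compact, it has a Brouwer degree $\deg e$ over $0$. We use one property of the degree:
\begin{itemize}
\item[(D)] if $e$ is defined on an open subset of an oriented $i$-manifold $W$ with boundary and has a compact zero set, then $\deg(e|\p W)=0$.
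\end{itemize}

When the $X$-orbit of $m\in\widetilde M$ crosses the interior of the top of the model of $\tilde q$, let $e_X(m)\in\R^{i-1}$ be the $\xi$-coordinate of the crossing point. This is a smooth map on an open set of pairs $(X,m)$. It is a regular equation of $W^s(\tilde q)\smallsetminus\{\tilde q\}$ and induces its co-orientation. The zeroes of $e_X|\Sigma_0^-$ correspond to the unbroken trajectories from $p_0$ to $\tilde q$. If there is no broken one, they form a compact set, and the intersection number is
\[
n_\gamma(X)=\deg(e_X|\Sigma_0^-).
\]

\subsection{\sc Two parameters instead of one.}
Let $N$ be the level set of $f$ which contains the top of the model of $p_1$. As $f$ has countably many critical values, we may decrease $\delta$ so that $N$ is regular. A \emph{$(\sigma,s)$-trajectory} follows $X_\sigma$ above $N$ and $X_s$ below $N$. Compactness holds for these, by applying it to the two parts.

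Define $e_{\sigma,s}$ like $e_X$, using these composite orbits. When no $(\sigma,s)$-trajectory from $p_0$ to $\tilde q$ is broken, set
\[
I(\sigma,s)=\deg(e_{\sigma,s}|\Sigma^-_0).
\]
Then $I(s,s)=n_\gamma(X_s)$. By compactness and (D), $I$ is constant along any path of parameters on which it is defined. The character enters only through the next lemma.

\begin{lemma}\label{order}
Let $k\ge2$. If $(\sigma,s)$ is small enough and there is an unbroken $(\sigma,s)$-trajectory from $p_0$ to $p_k$ close enough to $\ell^k$, then $\chi\cdot(\sigma-s)>0$.
\end{lemma}

\begin{proof}
Put $s_1=\sigma$, $s_2=\dots=s_k=s$ and $R=\max r_j$. Equation \eqref{passage} reads
\[
s_j=\frac{a+b}2\,(r_j-r_{j-1})+\frac{a-b}2\,(r_j+r_{j-1})+o(R),\qquad 1\le j\le k .
\]
Multiply by $r_j-r_{j-1}$ and add. Since $r_0=r_k=0$, the terms in $a-b$ cancel, and
\begin{equation}\label{squares}
(\sigma-s)\,r_1=\frac\chi2\sum_{j=1}^k(r_j-r_{j-1})^2+o(R^2).
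\end{equation}
The sum is at least $R^2/k$, while $\chi\ne0$ and $r_1>0$.
\end{proof}

Accordingly, we work in the triangle
\[
T=\{(\sigma,s)\in[-\ep,\ep]^2\mid \chi\cdot(\sigma-s)\le0\}.
\]

\begin{lemma}\label{broken}
Let $\ep$ be small enough and $(\sigma,s)\in T$. If a $(\sigma,s)$-trajectory from $p_0$ to $\tilde q$ is broken, then $\sigma=0$ and the trajectory begins with $\ell$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $(\sigma,s)\to0$ which converge to a broken trajectory of $X_0$. Each piece of the limit other than $\ell$ is transverse, so it lowers the index. The total drop is one. Hence the limit is a power of $\ell$ followed by one orbit from $p$ to $q$. After extraction, the first unbroken pieces of the counterexamples end at a fixed $p_k$ and converge to $\ell^k$. Lemma~\ref{order} excludes $k\ge2$. For $k=1$, Lemma~\ref{gap} gives $\sigma=\mu(X_\sigma)=0$ and shows that the piece is $\ell$. This is a contradiction.
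\end{proof}

The triangle contains the diagonal. So $n_\gamma(X_s)$ is defined for $0<|s|\le\ep$, and its value $n_\gamma^\pm$ depends only on the sign of $s$. Decrease $\ep$ so that the lemma also applies to the shorter class $g^{-1}\gamma$. Then, for $0<|s|\le\ep$, no trajectory of $X_s$ from $p_1$ to $\tilde q$ is broken.

\begin{lemma}[The handle slide]\label{slide}
For $s=\ep\sgn\chi$ we have
\[
I(\ep,s)-I(-\ep,s)=n_{g^{-1}\gamma}(X_s).
\]
\end{lemma}

\begin{proof}
The segment $[-\ep,\ep]\times\{s\}$ is a side of $T$. If $f(\tilde q)\ge f(p_1)$, Lemma~\ref{broken} allows no broken trajectory along it, and both sides of the formula vanish. Assume $f(\tilde q)<f(p_1)$.

Consider the map $e(\sigma,\phi)=e_{\sigma,s}(\phi)$, defined on an open subset of $W=[-\ep,\ep]\times\Sigma^-_0$. By \eqref{dG} we have $\la\nu,\p_\sigma h_{X_\sigma}\ra=1$ at $(0,\phi_*)$. So, by \eqref{nu}, $\xi=h_{X_\sigma}(\phi,0)$ is a positive chart of $W$ centered at this point. Let $D$ be a small ball $\{|\xi|<r\}$. By Lemma~\ref{broken}, no broken trajectory to $\tilde q$ starts from $W\smallsetminus D$, so $e$ has a compact zero set there. By (D),
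\[
I(\ep,s)-I(-\ep,s)=\deg(e|\p D).
\]

For $\theta\in S^{i-1}$, the orbit issued from the point $\xi=r\theta$ of $\p D$ enters the model of $p_1$ at $(r\theta,\psi(r\theta))$, where $\psi$ is a smooth function of $\xi$. It leaves this model at
\[
j_r(\theta)=(\theta,\ r\psi(r\theta))
\]
and then follows $X_s$. Thus $\deg(e|\p D)=\deg(e_{X_s}\circ j_r)$. Now $j_0$ is the standard parametrization of $\Sigma_1^-$, from which no broken trajectory of $X_s$ goes to $\tilde q$. By compactness, the same holds for the images of $j_{r'}$, $0\le r'\le r$, if $r$ is small. The homotopy $e_{X_s}\circ j_{r'}$ therefore has a compact zero set, and $\deg(e_{X_s}\circ j_r)=\deg(e_{X_s}|\Sigma_1^-)=n_{g^{-1}\gamma}(X_s)$.
\end{proof}

\subsection{\sc Proof of Theorem \ref{thmB}, formulas (1) and (2).}
Go from $(-\ep,-\ep)$ to $(\ep,\ep)$ along the two short sides of $T$. On the side $\sigma=-\ep\sgn\chi$, the function $I$ is defined by Lemma~\ref{broken}, hence constant. Its variation along the other side is given by Lemma~\ref{slide}. Therefore
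\begin{equation}\label{coeff}
n_\gamma^+-n_\gamma^-=n_{g^{-1}\gamma}^{\,\sgn\chi}.
\end{equation}
By compactness, only finitely many classes of length less than $L$ contain a trajectory of some $X_s$ with $s$ small. So one $\ep$ suffices to define $n(p,q)^\pm_L$, and \eqref{coeff} is \eqref{main}. For $\chi<0$ this is (1). For $\chi>0$ it reads $(1-g)\cdot n(p,q)_L^+=n(p,q)_L^-$ mod $L$, which is (2). \qed

\subsection{\sc Formulas (3) and (4).}
These follow by reversing time; only the signs need attention. Replace $(\alpha,X)$ by $(-\alpha,-X)$ and mark the new data with a bar. The roles of $(\phi,\xi)$ and $(\psi,\zeta)$ are exchanged and the holonomy is inverted. By the last assertion of Lemma~\ref{gap}, there is $\kappa\neq0$ with
\[
\bar\nu=\kappa w,\qquad \bar w=\kappa\nu,\qquad d\bar\mu=-\kappa\,d\mu,\qquad\text{and so}\quad\bar\chi=\kappa\chi .
\]
For a class $\gamma$ of paths between zeroes, let $\varpi(\gamma)$ be $1$ or $-1$ according as transport along $\gamma$ matches the orientations of the two Morse charts or not. For $\gamma$ from $q'$ to $p$, the symmetry of intersection numbers gives $\bar n_{\gamma^{-1}}=\pm\varpi(\gamma)\,n_\gamma$, with a sign depending only on $n$ and $i$.

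Next, $\sgn\kappa=\varpi(g)$. Indeed, orient the top and the bottom by the coordinates $(r,\phi,\psi)$; these orientations agree through the model. Identify their tangent spaces along $\ell$ by the holonomy, and take $v$ with $\la\nu,d\xi(v)\ra=\la w,d\zeta(v)\ra=1$. By \eqref{nu} and its barred version, $v\wedge\ori\Sigma^-\wedge\ori\Sigma^+$ is positive in the top and has the sign of $\la\bar\nu,d\zeta(v)\ra=\kappa$ in the bottom.

The side $\bar\chi\bar\mu>0$ of the stratum is the side $\chi\mu<0$. Thus \eqref{coeff} for the reversed flow becomes $n_\gamma^+-n_\gamma^-=-n_{\gamma g^{-1}}^{-\sgn\chi}$. This is (3) for $\chi<0$ and (4) for $\chi>0$. \qed

\section{Doubled orbits. Proof of Theorem \ref{thmC}}

In this section $b=-a\neq0$.

\subsection{\sc The gap function of two passages.}
Consider two consecutive passages of an orbit of $X$:
\[
H_X(\phi',\zeta)=(r\phi,\psi),\qquad H_X(\phi,r\psi)=(\xi,\psi'),\qquad r>0 .
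\]
Lemma~\ref{gap} turns this into six equations. Two of them just give $\phi'$ and $\psi'$. The other four are $G(X,r\psi,\xi)=0$ and
\begin{equation}\label{system}
G(X,\zeta,r\phi)=0,\qquad \phi=\Phi(X,r\psi,\xi),\qquad \psi=\Psi(X,\zeta,r\phi).
\end{equation}
They make sense for $r$ of either sign. At $P$ and $(r,\phi,\psi)=(0,\phi_*,\psi_*)$, the Jacobian of \eqref{system} with respect to $(r,\phi,\psi)$ is triangular, with diagonal $(-a,\mathrm{Id},\mathrm{Id})$. So \eqref{system} defines $r,\phi,\psi$ as smooth functions of $(X,\zeta,\xi)$. Set
\[
G_2(X,\zeta,\xi)=G(X,r\psi,\xi).
\]
A double passage with given $\zeta$ and $\xi$ exists if and only if $G_2=0$ and $r>0$, and it is then unique. By \eqref{dG} and $b=-a$, we have at $P$
\begin{equation}\label{dG2}
a\,dr=d\mu+\la w,d\zeta\ra,\qquad dG_2=d\mu+b\,dr-\la\nu,d\xi\ra=-\la w,d\zeta\ra-\la\nu,d\xi\ra .
\end{equation}

\subsection{\sc The coordinates $\rho$ and $t$.}
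Take $\zeta=\xi=0$ and set $\rho(X)=r(X,0,0)$. We have $a\,d\rho=d\mu$ at $X_0$, and $\rho=0$ implies $\mu=0$. So $\rho$ is a regular equation of $\cS_g$ near $X_0$. By the first equation of \eqref{system},
\[
G_2(X,0,0)=G(X,\rho\psi,0)-G(X,0,\rho\phi)=\rho(X)\,t(X),
\]
where $t$ is the smooth function
\[
t(X)=\int_0^1\bigl(\p_\zeta G(X,\tau\rho\psi,0)\cdot\psi-\p_\xi G(X,0,\tau\rho\phi)\cdot\phi\bigr)\,d\tau .
\]
For $X\in\cS_g$, the points $\phi$ and $\psi$ are the points $\phi_*$ and $\psi_*$ of its homoclinic orbit. By the last assertion of Lemma~\ref{gap}, applied at $X$, the pair $(\p_\zeta G,-\p_\xi G)(X,0,0)$ is its pair $(w,\nu)$ times a factor close to $1$. Hence $t$ is a positive multiple of $\chi$ on $\cS_g$, and $(\rho,t)$ is a submersion by Theorem~\ref{thmA}. This proves (1). It also shows that a homoclinic orbit close to $\ell^2$ exists exactly when $\rho>0$ and $t=0$, and that it is unique.

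\subsection{\sc The character of the doubled orbit.}
Let $X\in\mathcal H$ tend to $X_0$, and mark the data of its doubled orbit with the index $2$. On $\Sigma^-$, the $\xi$-component of the doubled holonomy is
\[
\phi'\longmapsto h_X(\phi,r\psi),\qquad\text{where }(r\phi,\psi)=H_X(\phi',0).
\]
As functions of $\phi'$, both $r=|h_X(\phi',0)|$ and $\psi$ have bounded derivatives, while $r\,d\phi$ is the orthogonal projection of $dh_X(\phi',0)$ to $\phi^\perp$. By the chain rule,
\[
\rho\,A_2\longrightarrow A\,\Pi\,A ,
\]
where $\Pi:\nu^\perp\to\phi_*^\perp$ is the orthogonal projection. When these hyperplanes are oriented by their normals, $A$ preserves the orientation and $\det\Pi=\la\nu,\phi_*\ra=a$. So the doubled orbit is simple and $\nu_2\to(\sgn a)\,\nu$.

Apply the last assertion of Lemma~\ref{gap} to this orbit. At $(X,0,0)$ it gives
\[
dG_2=\kappa\,\bigl(d\mu_2+\la w_2,d\zeta\ra-\la\nu_2,d\xi\ra\bigr)
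\]
for some real $\kappa$. By \eqref{dG2}, $\kappa\nu_2\to\nu$ and $\kappa w_2\to-w$. Hence $\kappa\to\sgn a$ and
\[
\chi_2\longrightarrow(\sgn a)(a-b)=2|a|>0 .
\]
Finally, $\kappa\,d\mu_2=d(\rho t)=\rho\,dt$ gives the co-orientation. This proves (2).

\subsection{\sc End of the proof.}
Let $k\ge3$, and suppose that $X$ has a homoclinic orbit close to $\ell^k$. Its first two and its last two passages give
\[
G_2(X,0,r_2\phi_2)=0,\qquad G_2(X,r_{k-2}\psi_{k-2},0)=0,
\]
with $r_2>0$ and $r_{k-2}>0$. By \eqref{dG2}, the number $G_2(X,0,0)$ equals both $(a+o(1))\,r_2$ and $(b+o(1))\,r_{k-2}$. These have opposite signs, which proves (3).

Under the hypothesis of (4), compactness shows that for $X$ near $X_0$ every trajectory in the class $g^k$ is close to $\ell^k$. For $k\geq3$ we conclude by (3). For $k=2$, such a trajectory can be broken only if $\mu(X)=0$, which does not happen on $\mathcal H$, and we conclude by (2). \qed

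\begin{remark}\label{proviso}
If $X_0$ has other trajectories in the class $g^2$, then $\cS_{g^2}$ may have other sheets near $X_0$, unrelated to $\ell$. Even so, $\cS^+_{g^2}\cap\mathcal H$ is dense in $\mathcal H$, so $X_0$ still adheres to $\cS^+_{g^2}$. Indeed, let $X\in\mathcal H$ have the doubled orbit $\ell'$. Every other connecting orbit has points outside $\ell'$ and the models. So the perturbations in the proof of the Kupka-Smale theorem \cite{peixoto}, which make these orbits transverse, can be chosen to vanish on $\ell'$. The perturbed gradient lies in $\mathcal H$ and all its other connecting orbits lower the index. Hence $\ell'$ is its only trajectory in the class $g^2$.
\end{remark}

\appendix
\section{Proof of the compactness fact \ref{fact}}\label{app}

Lift a metric of $M$ to $\widetilde M$, and extend the $c_m$ by constants to a common interval. Away from the zeroes, a trajectory of $X_m$ solves $\dot c=-X_m/\alpha(X_m)$. For small $\ep$, the $\ep$-balls about the zeroes are at mutual distance at least some $d>0$, and outside them the speed is bounded by a constant $C_\ep$ independent of $m$. During a time $\tau<d/C_\ep$, the path $c_m$ therefore meets at most one ball and moves by at most $2\ep+C_\ep\tau$. So the $c_m$ are equicontinuous.

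As $\widetilde M$ is complete, Ascoli's theorem gives a subsequence which converges uniformly to a path $c$ and whose lengths converge to some $L$. On $[0,L]$ we have $f(c(\tau))=f(c(0))-\tau$. Away from the zeroes, the integral form of the differential equation passes to the limit. Hence $c$ is a trajectory of $X$. \qed

\begin{thebibliography}{99}

\bibitem{cdf} Chow S.-N., Deng B., Fiedler B., {\it Homoclinic bifurcation at resonant eigenvalues}, J. Dynam. Differential Equations 2 (1990), 177--244.

\bibitem{dy} Datta I., Yao Y., {\it An invitation to obstruction bundle gluing through Morse flow lines}, arXiv:2510.10393.

\bibitem{hutchings} Hutchings M., {\it Reidemeister torsion in generalized Morse theory}, Forum Math. 14 (2002), 209--244.

\bibitem{blog} Hutchings M., {\it Gluing a flow line to itself}, post on the blog floerhomology.wordpress.com (cited from memory).

\bibitem{latour} Latour F., {\it Existence de $1$-formes ferm\'ees non singuli\`eres dans une classe de cohomologie de de Rham}, Publ. Math. IH\'ES 80 (1994), 135--194.

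\bibitem{lm} Laudenbach F., Moraga Ferr\'andiz C., {\it Homoclinic bifurcation in Morse-Novikov theory, a doubling phenomenon}, arXiv:1604.01809.

\bibitem{lee} Lee Y.-J., {\it Reidemeister torsion in Floer-Novikov theory and counting pseudo-holomorphic tori, I and II}, arXiv:math/0111313 and arXiv:math/0505013.

\bibitem{lin} Lin X.-B., {\it Using Melnikov's method to solve Silnikov's problems}, Proc. Roy. Soc. Edinburgh Sect. A 116 (1990), 295--325.

\bibitem{milnor} Milnor J.W., {\it Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{peixoto} Peixoto M.M., {\it On an approximation theorem of Kupka and Smale}, J. Differential Equations 3 (1967), 214--227.

\end{thebibliography}
\end{document}
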